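\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Afib}{\mathcal A_{\rm fib}}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cD}[1]{\textup{(D$_{#1}$)}}
\newcommand{\cS}[1]{\textup{(S$_{#1}$)}}
\DeclareMathOperator{\SO}{SO}
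\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcap}{cap}
\DeclareMathOperator{\ucap}{Cap}

\title[Fiber-reinforced materials with arbitrary geometry]{Asymptotic rigidity of fiber-reinforced materials with arbitrary geometry:\\ Capacity and percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engl, Kreisbeck and Ritorto described the effective deformations of a soft body with parallel rigid fibers as the maps that move each line in fiber direction isometrically. Their theorem concerns Sobolev exponents $p>2$, disk-like cross sections, and well-separated fibers attached to a lattice. We determine exactly when this description is valid. For every $1<p\leq\infty$, every Lipschitz cross section and arbitrary open sets of parallel fibers, it holds if and only if the fibers satisfy two scalar capacity bounds, one for each inclusion. We then solve the problem, raised by the same authors, of randomly placed fibers. For stationary ergodic arrangements, the criterion is that an effective conductivity is finite. For Poisson distributed circular fibers with any square-integrable law of radii, there is a sharp transition: the description holds for all finite $p$ below the percolation threshold, whereas only rigid body motions are attainable at and above it.
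\end{abstract}

\maketitle

\section{Introduction}

Long stiff fibers in a soft body affect both the energy it stores and the shapes it can take. The first effect is a classical subject of homogenization theory, where it leads to second-gradient and nonlocal models \cite{BeB98,PiS97}. The second is known as asymptotic rigidity: a constraint imposed only on many thin, disconnected components survives as a global restriction on the macroscopic deformation. It was established for layers by Christowiak \& Kreisbeck \cite{ChK17,ChK20}, for fibers by Engl, Kreisbeck \& Ritorto \cite{EKR}, and for checkerboards in \cite{DEK24}. In these works the reinforcement is arranged in an orderly way. Fibers in actual composites vary in size, touch, and form clusters, and the question addressed here is how much disorder the macroscopic picture tolerates.

\medskip
Let $\Omega=\omega\times(0,L)$, where $L>0$ and $\omega\subset\R^2$ is a bounded Lipschitz domain, and let $\eps$ run through a positive null sequence. The union of the fiber cross-sections is an \emph{arbitrary} open set $F_\eps\subset\R^2$. For $1\leq p\leq\infty$, the deformations that keep the fibers rigid form the set
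\[
\Acal_\eps=\{u\in W^{1,p}(\Omega;\R^3):\nabla u\in\SO(3)\text{ a.e.~in }(F_\eps\cap\omega)\times(0,L)\}.
\]
We denote by $\Acal_0$ the set of weak $W^{1,p}$-limits of sequences $u_\eps\in\Acal_\eps$, and by $\Acal_0^+\supset\Acal_0$ the set of limits along subsequences. For $p=\infty$, weak always means weak$^*$. Both sets are to be compared with
\[
\Afib=\{u: u(x)=x_3\Sigma(x')+d(x')\text{ with }\Sigma\in W^{1,p}(\omega;\Scal^2),\ d\in W^{1,p}(\omega;\R^3)\}.
\]
Theorem~1.1 of \cite{EKR} states that $\Acal_0=\Afib$ under three hypotheses: $p>2$; the domain $\omega$ is bi-Lipschitz homeomorphic to a disk; and $F_\eps$ consists of one domain in each cell of $\eps\Z^2$, which contains a square of size comparable to $\eps$ and keeps a distance comparable to $\eps$ from the cell boundary. Random fibers that are not confined by a lattice are left there as an open problem. We are not aware of later work on this question.

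To replace these hypotheses by optimal ones, we use two normalized capacities. For a disk $B=B(z,r)\subset\R^2$, let $\mathcal T_B$ consist of all $\eta\in W^{1,p}(\omega)$ that vanish a.e.~outside $2B=B(z,2r)$. For open $F\subset\R^2$, set
\begin{align*}
\lcap_p(B,F)&=r^{1-2/p}\inf\{\norm{\nabla\eta}_{L^p(\omega)}:\eta\in\mathcal T_B,\ \eta=1\text{ in }\omega\cap B\cap F\},\\
\ucap_p(B,F)&=r^{1-2/p}\inf\{\norm{\nabla\eta}_{L^p(\omega)}:\eta\in\mathcal T_B,\ \eta=1\text{ in }\omega\cap B,\ \nabla\eta=0\text{ in }\omega\cap F\},
\end{align*}
with $\inf\emptyset=\infty$. The following conditions express density and separation of the fibers:
\begin{align}
&\inf_{B:\,2B\Subset\omega}\ \liminf_{\eps\to0}\ \lcap_p(B,F_\eps)>0,\tag{D$_p$}\\
&\sup_{B\subset\R^2}\ \limsup_{\eps\to0}\ \ucap_p(B,F_\eps)<\infty.\tag{S$_p$}
\end{align}

\begin{theorem}[Limit deformations for arbitrary fiber geometry]\label{theo:main}
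Let $\omega\subset\R^2$ be a bounded Lipschitz domain, let $F_\eps\subset\R^2$ be open sets, and let $1<p\leq\infty$. Then
\begin{itemize}
\item[a)] $\Acal_0^+\subset\Afib$ if and only if \cD{p} holds;
\item[b)] $\Afib\subset\Acal_0$ if and only if \cS{p} holds.
\end{itemize}
In particular, the identity
\begin{equation}\label{char}
\Acal_0=\Acal_0^+=\Afib
\end{equation}
is equivalent to \cD{p} and \cS{p}. For $p=1$, it follows from \cD{1} together with \cS{q} for some $q>1$. Moreover, for all $1\leq p\leq\infty$,
\begin{equation}\label{repr}
\begin{split}
\Afib&=\{u\in W^{1,p}(\Omega;\R^3):\partial_3u\in W^{1,p}(\omega;\Scal^2)\}\\
&=\{u:u(x)=R(x')x+b(x')\text{ with }R\in W^{1,p}(\omega;\SO(3)),\ b\in W^{1,p}(\omega;\R^3)\}.
\end{split}
\end{equation}
\end{theorem}

A few comments explain the scope of this theorem.
\begin{itemize}
\item[(i)] The fibers of \cite{EKR} satisfy both conditions for every exponent. Hence all three characterizations in \cite[Theorem~1.1]{EKR} hold for $1\leq p\leq\infty$ on every bounded Lipschitz domain. The theorem also covers fibers of vanishing volume fraction and, for $p<3/2$, all packings of equal circular fibers with positive density, contacts included. The exponent $3/2$ is sharp; see Section~\ref{sec:examples}.
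\item[(ii)] A non-convex constraint on vector fields in three dimensions is reduced to two convex scalar problems in the plane. The first is familiar from Dirichlet problems in perforated domains \cite{CiM97,Maz11}. The second is that of a condenser filled with perfectly conducting particles, and is related in spirit to Schramm's transboundary extremal length \cite{Sch95}.
\item[(iii)] Identity \eqref{char} is the sequential Kuratowski convergence of $\Acal_\eps$ for the weak topology. For a matrix energy with $p$-growth and $p$-coercivity, $1<p<\infty$, it says that the lower and upper $\Gamma$-limits both have the domain $\Afib$.
\item[(iv)] For $p=1$ we obtain only sufficient conditions. We also do not identify $\Acal_0$ in general when one of the conditions fails; mechanisms such as the rotating squares of \cite{DEK24} may then occur.
\end{itemize}

For a), we take moments in $x_3$, which turns the fiber constraint into the vanishing of scalar functions on $F_\eps$. No comparison of neighboring fibers is required. For b), we follow \cite{ChK17,EKR} in composing with an approximation of the identity that is constant on the fibers. Here that approximation is built from the cut-off functions in \cS{p}, and the resulting gradient bound does not depend on the derivatives of the lifting $R$. The necessity of \cS{p} comes from Baire's theorem and an averaging over thin rings.

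Our second result concerns random fibers. Proposition~\ref{prop:ergodic} gives a necessary and sufficient condition for \eqref{char} for every stationary ergodic arrangement. For the Poisson Boolean model, we determine the limit set at all intensities. Let $\nu$ be a probability measure on $(0,\infty)$, let $\lambda>0$, and let $\Pi$ be a Poisson process on $\R^2\times(0,\infty)$ with intensity $\lambda\dd z\,\nu(\mathrm d\rho)$. We consider
\begin{equation}\label{boolean}
F_\eps=\eps F,\qquad F=\bigcup_{(z,\rho)\in\Pi}B(z,\rho),\qquad\text{assuming}\quad\int\rho^2\,\nu(\mathrm d\rho)<\infty.
\end{equation}
Without the moment condition the disks cover the plane. With it, there is a critical intensity $\lambda_c\in(0,\infty)$ for the appearance of an unbounded component of $F$; see \cite{ATT18,Gou08}.

\begin{theorem}[Sharp transition for Poisson distributed fibers]\label{theo:poisson}
For the model \eqref{boolean}, the following holds almost surely, simultaneously for all $\omega$, $L$, $p$ and all null sequences $\eps$.
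\begin{itemize}
\item[a)] If $\lambda<\lambda_c$ and $1\leq p<\infty$, then $\Acal_0=\Acal_0^+=\Afib$.
\item[b)] If $\lambda\geq\lambda_c$ and $1\leq p\leq\infty$, then $\Acal_0=\Acal_0^+=\{x\mapsto Rx+b:R\in\SO(3),\ b\in\R^3\}$.
\end{itemize}
\end{theorem}

The range of exponents in a) is optimal (Remark~\ref{rem:infty}). At $\lambda=\lambda_c$ all components of $F$ are bounded \cite{ATT18}, so the material locks although it has no infinite rigid skeleton.

The closest results we know concern linear problems with random stiff inclusions. They are due to Zhikov \cite[Chapter~8]{JKO94}, G\'erard-Varet \& Girodroux-Lavigne \cite{GVG}, and Duerinckx \& Gloria \cite{DuG}, who used subcritical percolation for this purpose. These works require at least a second moment of the diameter of the inclusion or cluster at the origin. For \eqref{boolean}, this forces a fourth moment of $\nu$, whereas in Theorem~\ref{theo:poisson}\,a) that diameter may have no finite moment of positive order \cite{Gou08}.

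Section~\ref{sec:tools} provides the tools. Sections~\ref{sec:nec} and~\ref{sec:suff} prove the two parts of Theorem~\ref{theo:main}, and Section~\ref{sec:examples} tests its conditions on examples. Random fibers are treated in Section~\ref{sec:random}.

\section{Preliminaries and tools}\label{sec:tools}

\subsection{Notation}
We write $x=(x',x_3)\in\R^2\times\R$, and $\Scal^2$ is the unit sphere in $\R^3$. Matrices carry the Frobenius norm, and $(T|v)$ is the matrix formed by the columns of $T$ followed by $v$. We set $t^+=\max\{t,0\}$ and $(f)_Q=\fint_Qf$. The \emph{width} of a connected planar set is the infimum of the lengths of its orthogonal projections onto lines. A map is smooth on $\overline\omega$ if it is smooth in a neighborhood of $\overline\omega$. Pointwise relations between Sobolev functions hold almost everywhere, and constants $C$ may change from line to line.

In diagonal arguments, a parameter is said to tend to its limit \emph{slowly} as $\eps\to0$ if the estimates known for each fixed parameter and all small $\eps$ remain valid along the diagonal. We use freely that a Sobolev map on a domain with gradient in $\SO(3)$ is a rigid body motion \cite{Res67}.

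\subsection{Tools for sphere-valued Sobolev functions}
A smooth map $\Sigma:U\to\Scal^2$ on an open set $U\subset\R^2$ has a smooth lifting, that is, a smooth $R:U\to\SO(3)$ with $Re_3=\Sigma$. Indeed, $H^2(U;\Z)=0$, so every principal circle bundle over $U$ is trivial.

The next lemma goes back to \cite{BeZ88,ScU83}. We recall a proof, based on the projection argument of \cite{HaL87}, that works up to a Lipschitz boundary.

\begin{lemma}[Density]\label{lem:density}
Let $\Sigma\in W^{1,p}(\omega;\Scal^2)$ with $1\leq p\leq\infty$. There are smooth maps $\Sigma_j:\overline\omega\to\Scal^2$, bounded in $W^{1,p}$, that converge to $\Sigma$ in $W^{1,p}$ if $p<\infty$, and uniformly if $p>2$.
\end{lemma}
\begin{proof}
Extension and mollification give $v_j\in C^\infty(\R^2;\R^3)$ with these convergence properties. If $p>2$, take $\Sigma_j=v_j/|v_j|$ for large $j$.

Let $p\leq2$. For $a\in\R^3$ with $|a|<1/4$, let $\pi_a(y)$ be the point where the ray from $a$ through $y$ meets $\Scal^2$. Then $|\nabla\pi_a(y)|\leq C/|y-a|$. The set $v_j(\overline\omega)$ is a compact null set in $\R^3$, and the measure of $E_j=\{x'\in\omega:|v_j(x')|<1/2\}$ tends to zero. Averaging in $a$, we find $a_j\notin v_j(\overline\omega)$ such that $\Sigma_j=\pi_{a_j}\circ v_j$ satisfies $\int_{E_j}|\nabla\Sigma_j|^p\leq C\int_{E_j}|\nabla v_j|^p\to0$. Since $\pi_a$ is the identity on $\Scal^2$, we have outside $E_j$ that $|\Sigma_j-\Sigma|\leq C|v_j-\Sigma|$ and
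\[
|\nabla\Sigma_j-\nabla\Sigma|\leq C|\nabla v_j-\nabla\Sigma|+C\min\{1,|v_j-\Sigma|\}|\nabla\Sigma|.
\]
The right-hand side tends to zero in $L^p$.
\end{proof}

The following lemma is needed only for the last line of \eqref{repr}. For $p\neq2$ on a disk, see \cite{BeC07}. For $p=2$ we use ideas from the theory of moving frames \cite{Hel02,MuS95}.

\begin{lemma}[Lifting]\label{lem:lifting}
For $1\leq p\leq\infty$ and $\Sigma\in W^{1,p}(\omega;\Scal^2)$, there is $R\in W^{1,p}(\omega;\SO(3))$ with $Re_3=\Sigma$.
\end{lemma}
\begin{proof}
Take $\Sigma_j$ from Lemma~\ref{lem:density}, with smooth liftings $R_j$. The half-turn $H(n)=2|n|^{-2}n\otimes n-\mathrm{Id}$ belongs to $\SO(3)$, and $H(a+b)a=b$ for $a,b\in\Scal^2$ with $a+b\neq0$. If $p>2$, we can therefore take $R=H(\Sigma+\Sigma_j)R_j$ with $j$ large.

If $p<2$, Fubini's theorem provides $a\in\Scal^2$ with $\Sigma\neq-a$ a.e.~and $|\nabla\Sigma|/|\Sigma+a|\in L^p(\omega)$. Cutting off $H$ smoothly in shrinking balls around the origin preserves the bound $|\nabla H(n)|\leq C/|n|$, so $H(\Sigma+a)\in W^{1,p}$. Multiply this map from the right by a rotation that takes $e_3$ to $a$.

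Let $p=2$. Write $R_j=(t_1|t_2|\Sigma_j)$ and consider the one-form $\alpha_j=t_2\cdot\mathrm dt_1$. With $\sigma$ the area form of $\Scal^2$,
\[
|\nabla R_j|^2=2|\alpha_j|^2+2|\nabla\Sigma_j|^2,\qquad\mathrm d\alpha_j=-\Sigma_j^*\sigma.
\]
Rotating $(t_1,t_2)$ by an angle $\vartheta$ adds $\mathrm d\vartheta$ to $\alpha_j$.

By strong convergence, $\overline\omega$ is covered by finitely many disks $B$ with $\int_{B\cap\omega}|\nabla\Sigma_j|^2\leq4\pi$ for all $j$. The compact set $\Sigma_j(\overline{B\cap\omega})$ has area at most $2\pi$. Hence there is a smooth $h:\Scal^2\to[-3,1]$ of mean zero that equals $1$ on this set. The form $\theta=*\mathrm d\Delta^{-1}h$ is bounded by a universal constant and satisfies $\mathrm d\theta=h\sigma$. Thus $\mathrm d\alpha_j=-\mathrm d(\Sigma_j^*\theta)$ in $B\cap\omega$, with $|\Sigma_j^*\theta|\leq C|\nabla\Sigma_j|$. A partition of unity shows that $(\mathrm d\alpha_j)_j$ is bounded in $W^{-1,2}(\omega)$.

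Consequently, the solutions $g_j\in W^{1,2}_0(\omega)$ of $\mathrm d{*\mathrm dg_j}=\mathrm d\alpha_j$ are bounded in $W^{1,2}$. They are smooth in $\omega$. Fix a point $z_l$ in each of the finitely many bounded components of $\R^2\setminus\overline\omega$. The closed form $\alpha_j-*\mathrm dg_j$ can be written as $\mathrm d\vartheta_j+\sum_lc_{jl}\,\mathrm d\arg(\cdot-z_l)$ with $\vartheta_j\in C^\infty(\omega)$ and $c_{jl}\in\R$. After rotation by $-\vartheta_j-\sum_l\lfloor c_{jl}\rfloor\arg(\cdot-z_l)$, the liftings are bounded in $W^{1,2}$. Any weak limit point lifts $\Sigma$.
\end{proof}

\subsection{Tools for locally constant functions}
In the plane, weak convergence can be upgraded to uniform convergence without creating gradient anywhere.

\begin{lemma}[Truncation on a grid]\label{lem:grid}
Let $U\subset\R^2$ be a bounded Lipschitz domain, let $v:\R^2\to\R$ be Lipschitz, and let $v_j\weakly v$ in $W^{1,1}(U)$.
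\begin{itemize}
\item[a)] There are $\tilde v_j\in W^{1,1}(U)$ with $|\nabla\tilde v_j|\leq|\nabla v_j|$ and $\tilde v_j\to v$ in $L^\infty(U)$.
\item[b)] If $v_j$ equals a constant $b_j$ on a domain $G_j\subset U$ and $\inf_j\diam G_j>0$, then $\sup_{G_j}|v-b_j|\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
A linear extension operator turns $v_j-v$ into functions $w_j\weakly0$ in $W^{1,1}(\R^2)$ supported in a fixed disk. We extend $v_j$ as $v+w_j$. Then $w_j\to0$ in $L^1$, and $(\nabla w_j)_j$ is equi-integrable. For $f\in W^{1,1}(\R)$ and $h,K>0$,
\[
\sup|f|\leq h^{-1}\norm f_{L^1}+hK+\int_{\{|f'|>K\}}|f'|.
\]
Apply this on horizontal lines and integrate. Letting $j\to\infty$, $h\to0$ and $K\to\infty$, in this order, gives $\int_\R\norm{w_j(\cdot,t)}_{L^\infty}\dd t\to0$. The same holds for vertical lines. Thus, for $s>0$ and large $j$, there is a translate of the square grid of mesh $s$ on whose lines the trace of $w_j$ is bounded by $s$.

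Let $M=1+\mathrm{Lip}(v)$. In a grid square $Q$ with center $z_Q$, define $\tilde v_j$ by truncating $v_j$ at the levels $v(z_Q)\pm Ms$. This leaves the traces on the grid unchanged. Hence $\tilde v_j$ is a Sobolev function with $|\nabla\tilde v_j|\leq|\nabla v_j|$ and $|\tilde v_j-v|\leq2Ms$. Letting $s\to0$ slowly proves a). In b), the function $\tilde v_j$ is constant on $G_j$. For small $s$, the set $G_j$ contains a segment of the grid, so this constant is $b_j$.
\end{proof}

\begin{lemma}[Collapsing separated sets]\label{lem:collapse}
Let $G_i\subset\R^2$ be non-empty sets with diameters at most $D$ and mutual distances at least $\delta>0$. There is a map $f:\R^2\to\R^2$, constant on each $G_i$, such that
\[
\mathrm{Lip}(f)\leq2+2D/\delta,\qquad|f-\id|\leq D+\delta/2,
\]
and $f(y)=y$ whenever $\dist(y,\bigcup_iG_i)\geq\delta/2$.
\end{lemma}
\begin{proof}
Choose $z_i\in G_i$, let $\zeta_i=(1-2\dist(\cdot,G_i)/\delta)^+$, and set
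\begin{equation}\label{collapse}
f(y)=y+\sum_i\zeta_i(y)(z_i-y).
\end{equation}
The sets $\{\zeta_i>0\}$ are disjoint and locally finite. On each of them, $|z_i-y|\leq D+\delta/2$ and $\nabla f=(1-\zeta_i)\mathrm{Id}+(z_i-y)\otimes\nabla\zeta_i$.
\end{proof}

\section{Necessity of the fiber constraint}\label{sec:nec}

We first restate \cD{p}, using Maz'ya's argument for the capacitary Poincar\'e inequality \cite{Maz11}.

\begin{lemma}\label{lem:vanishing}
Let $1\leq p\leq\infty$. Then \cD{p} holds if and only if every bounded sequence $(v_\eps)_\eps\subset W^{1,p}(\omega)$ with $v_\eps=0$ in $F_\eps\cap\omega$ tends to zero in $L^1(\omega)$.
\end{lemma}
\begin{proof}
Assume \cD{p}, let $B$ have radius $r$ with $2B\Subset\omega$, and put $m=(v_\eps)_{2B}$. Take $\zeta\in C_c^\infty(2B;[0,1])$ with $\zeta=1$ in $B$ and $|\nabla\zeta|\leq2/r$. If $m\neq0$, then $\zeta(1-v_\eps/m)$ competes for $\lcap_p(B,F_\eps)$. By Poincar\'e's inequality,
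\[
|m|\,r^{2/p-1}\lcap_p(B,F_\eps)\leq\norm{\nabla(\zeta(m-v_\eps))}_{L^p}\leq C\norm{\nabla v_\eps}_{L^p(2B)}.
\]
A second application of Poincar\'e's inequality gives $\norm{v_\eps}_{L^p(2B)}\leq Cr\norm{\nabla v_\eps}_{L^p(2B)}$ for small $\eps$, with $C$ independent of $B$. For small $r$, a compact set $K\subset\omega$ is covered by finitely many such disks whose doubles have bounded overlap. Hence $\limsup_\eps\norm{v_\eps}_{L^p(K)}\leq Cr$. Since $r$ and $K$ are arbitrary, Rellich's theorem yields $v_\eps\to0$ in $L^1(\omega)$.

Conversely, fix $B$ as above and let $\eta_\eps$ realize $\lcap_p(B,F_\eps)$ up to an error $\eps$. These functions are bounded in $W^{1,p}(\omega)$, because $\zeta$ is a competitor. For every $\psi\in C_c^\infty(B)$, the assumption gives $\psi(1-\eta_\eps)\to0$ in $L^1$. Therefore,
\[
\pi r^2\leq\liminf_\eps\norm{\eta_\eps}_{L^1(2B)}\leq Cr^{3-2/p}\liminf_\eps\norm{\nabla\eta_\eps}_{L^p}=Cr^2\liminf_\eps\lcap_p(B,F_\eps).\qedhere
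\]
\end{proof}

For $u\in W^{1,p}(\Omega;\R^3)$, define
\[
\Sigma[u]=\frac{12}{L^3}\int_0^L\Big(t-\frac L2\Big)u(\cdot,t)\dd t,\qquad d[u]=\fint_0^Lu(\cdot,t)\dd t-\frac L2\Sigma[u].
\]
These are bounded linear operators into $W^{1,p}(\omega;\R^3)$, and $t\mapsto t\Sigma[u]+d[u]$ is the orthogonal projection of $u$ onto the functions that are affine in the third variable. If $u\in\Acal_\eps$ and $G$ is a component of $F_\eps\cap\omega$, then $u(x)=R_Gx+b_G$ in $G\times(0,L)$ with $R_G\in\SO(3)$ and $b_G\in\R^3$. Thus,
\begin{equation}\label{on_fibers}
\Sigma[u]=R_Ge_3,\qquad d[u](x')=R_G(x',0)+b_G\qquad\text{in }G.
\end{equation}

\begin{proposition}\label{prop:nec}
For $1\leq p\leq\infty$, condition \cD{p} implies $\Acal_0^+\subset\Afib$. The converse holds if $p>1$.
\end{proposition}
\begin{proof}
Since \cD{p} passes to subsequences, we may assume that $u_\eps\in\Acal_\eps$ and $u_\eps\weakly u$. Let $\chi$ be a Legendre polynomial on $(0,L)$ of degree at least two. The functions $\int_0^L\chi(t)u_\eps(\cdot,t)\dd t$ and $|\Sigma[u_\eps]|-1$ are bounded in $W^{1,p}$ and vanish in $F_\eps\cap\omega$. By Lemma~\ref{lem:vanishing}, $\int_0^L\chi(t)u(\cdot,t)\dd t=0$ for all such $\chi$, and $|\Sigma[u]|=1$. Hence $u=x_3\Sigma[u]+d[u]\in\Afib$.

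If $p>1$ and \cD{p} fails, the same lemma provides functions $v_\eps$ that vanish in $F_\eps\cap\omega$ and converge weakly in $W^{1,p}(\omega)$, along a subsequence, to some $v\neq0$. The maps $x\mapsto x+x_3^2v_\eps(x')e_1$ lie in $\Acal_\eps$, and their limit is not affine in $x_3$.
\end{proof}

\begin{remark}[Positive volume fraction]\label{rem:volume}
Suppose that every weak$^*$ limit point $\theta$ of $(\mathbf 1_{F_\eps})_\eps$ in $L^\infty(\omega)$ is positive a.e.; we then say that the fibers have positive volume fraction. In this case \cD{p} holds for all $p$. Indeed, for $v_\eps$ as in Lemma~\ref{lem:vanishing}, every subsequence has a further subsequence with $v_\eps\to v$ in $L^1$ and $0=\int_{F_\eps\cap\omega}|v_\eps|\to\int_\omega\theta|v|$.
\end{remark}

\section{Sufficiency of the fiber constraint}\label{sec:suff}

We call a sequence $(\ffi_\eps)_\eps\subset W^{1,p}(\omega;\R^2)$ \emph{$p$-admissible} if
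\begin{itemize}
\item[$i)$] $\nabla\ffi_\eps=0$ in $F_\eps\cap\omega$;
\item[$ii)$] there is $C$ such that $\limsup_\eps\norm{g\nabla\ffi_\eps}_{L^p(\omega)}\leq C\norm g_{L^p(\omega)}$ for all $g\in C(\overline\omega)$;
\item[$iii)$] $\ffi_\eps\to\id$ in $L^\infty(\omega;\R^2)$.
\end{itemize}

\begin{remark}\label{rem:admissible}
By H\"older's inequality for the measure $|g|^q\dd x'$, a $p$-admissible sequence is $q$-admissible for $1\leq q\leq p$.

For $p>1$, a $p$-admissible sequence exists as soon as some sequence satisfies $i)$ and $ii)$ and converges to $\id$ in measure. Such a sequence converges weakly in $W^{1,p}$ by Poincar\'e's inequality, and Lemma~\ref{lem:grid}\,a) applies to its components.
\end{remark}

\begin{lemma}[Approximation of the identity]\label{lem:identity}
If $1<p\leq\infty$ and \cS{p} holds, then there is a $p$-admissible sequence.
\end{lemma}
\begin{proof}
Fix $r>0$, and let $B_i=B(z_i,r)$ be the finitely many disks with $z_i\in r\Z^2$ that meet $\omega$. For small $\eps$, there are competitors $\eta_i$ for $\ucap_p(B_i,F_\eps)$ with $0\leq\eta_i\leq1$ and $\norm{\nabla\eta_i}_{L^p}\leq Cr^{2/p-1}$, where $C$ is independent of $r$. Since $\sum_i\eta_i\geq1$ in $\omega$, we can set
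\[
\ffi_\eps=\frac{\sum_i\eta_iz_i}{\sum_i\eta_i},\qquad\text{so that}\qquad\nabla\ffi_\eps=\frac{\sum_i(z_i-\ffi_\eps)\otimes\nabla\eta_i}{\sum_i\eta_i}.
\]
Then $i)$ holds, $|\ffi_\eps-\id|\leq2r$, and $|\nabla\ffi_\eps|\leq4r\sum_i|\nabla\eta_i|$. The disks $2B_i$ have bounded overlap. This gives $|\nabla\ffi_\eps|\leq C$ if $p=\infty$, and otherwise
\[
\int_\omega|g|^p|\nabla\ffi_\eps|^p\dd x'\leq C\sum_ir^2\sup_{2B_i\cap\omega}|g|^p.
\]
The last sum tends to $\int_\omega|g|^p$ as $r\to0$. It remains to let $r\to0$ slowly.
\end{proof}

\begin{proposition}[Approximation of Sobolev functions]\label{prop:suff}
Let $1\leq p\leq\infty$ and suppose that there is a $p$-admissible sequence, with equi-integrable gradients if $p=1$. Then $\Afib\subset\Acal_0$.
\end{proposition}
\begin{proof}
Let $u=x_3\Sigma+d\in\Afib$. Choose $\Sigma_j$ as in Lemma~\ref{lem:density}, smooth maps $d_j$ that approximate $d$ in the same sense, and liftings $(T_j|\Sigma_j)$ that are smooth on $\overline\omega$. The continuous functions $g_j=1+|\nabla\Sigma_j|+|\nabla d_j|$ are bounded in $L^p(\omega)$, and they converge in $L^1(\omega)$ if $p=1$. For fixed $j$ and small $\eps$, property $iii)$ allows us to define
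\[
u_{j,\eps}(x)=x_3\Sigma_j(\ffi_\eps(x'))+d_j(\ffi_\eps(x'))+T_j(\ffi_\eps(x'))\big(x'-\ffi_\eps(x')\big).
\]
By the chain rule and $i)$, its gradient on the fibers is $(T_j|\Sigma_j)\circ\ffi_\eps$, so $u_{j,\eps}\in\Acal_\eps$. Moreover, $u_{j,\eps}\to x_3\Sigma_j+d_j$ in $L^\infty$ as $\eps\to0$.

For $j$ fixed and $\eps$ small, we have $g_j\circ\ffi_\eps\leq2g_j$ and $|\nabla T_j\circ\ffi_\eps|\,|\id-\ffi_\eps|\leq1$. The derivatives of $T_j$ enter $\nabla u_{j,\eps}$ only through the latter product. Hence
\begin{equation}\label{pointwise}
|\nabla u_{j,\eps}|\leq Cg_j(1+|\nabla\ffi_\eps|),
\end{equation}
with $C$ depending only on $L$. By $ii)$, $\limsup_\eps\norm{\nabla u_{j,\eps}}_{L^p}$ is bounded independently of $j$. If $j=j(\eps)\to\infty$ slowly, the maps $u_\eps=u_{j(\eps),\eps}$ are bounded in $W^{1,p}$ and converge to $u$ in $L^1$. This settles the case $p>1$.

For $p=1$, property $ii)$ lets us require in addition that, along the diagonal,
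\[
\int_\omega(g_j-K)^+(1+|\nabla\ffi_\eps|)\dd x'\leq C\int_\omega(g_j-K)^+\dd x'+\frac1j\qquad\text{for }K=1,\dots,j.
\]
For measurable $E\subset\Omega$ and $j(\eps)\geq K$, estimate \eqref{pointwise} then gives
\[
\int_E|\nabla u_\eps|\dd x\leq CK\int_E(1+|\nabla\ffi_\eps|)\dd x+C\sup_j\int_\omega(g_j-K)^+\dd x'+\frac C{j(\eps)}.
\]
The middle term vanishes as $K\to\infty$. Thus $(\nabla u_\eps)_\eps$ is equi-integrable, and $u_\eps\weakly u$ in $W^{1,1}$.
\end{proof}

The converse requires a quantitative bound to be extracted from a qualitative hypothesis.

\begin{proposition}\label{prop:converse}
If $1<p\leq\infty$ and $\Afib\subset\Acal_0$, then \cS{p} holds.
\end{proposition}
\begin{proof}
\textit{Step 1: A uniform bound.} On the Banach space $Y=W^{1,p}(\omega)\cap L^\infty(\omega)$, consider
\[
\mathcal N(v)=\inf\Big\{\limsup_\eps\norm{\nabla v_\eps}_{L^p}:v_\eps\in W^{1,p}(\omega),\ \nabla v_\eps=0\text{ in }F_\eps\cap\omega,\ v_\eps\to v\text{ in }L^1\Big\}.
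\]
If $|v|\leq1/2$, then $u=x_3(v,0,\sqrt{1-v^2})\in\Afib$ is the weak limit of some $u_\eps\in\Acal_\eps$. By \eqref{on_fibers}, the functions $\Sigma[u_\eps]\cdot e_1$ show that $\mathcal N(v)<\infty$. Hence $\mathcal N$ is a finite seminorm on $Y$. A diagonal argument shows that it is lower semicontinuous. By Baire's theorem, it is bounded:
\begin{equation}\label{baire}
\mathcal N(v)\leq C_0\big(\norm v_{L^\infty}+\norm{\nabla v}_{L^p}\big)\qquad\text{for all }v\in Y.
\end{equation}

\textit{Step 2: Averaging over rings.} Fix $B=B(z,r)$ and $n\in\N$. Let $v(y)=\sin^2(\pi n|y-z|/r)$ in $2B\setminus B$, and $v=0$ elsewhere. This function is Lipschitz, and $\norm{\nabla v}_{L^p}\leq C_1nr^{2/p-1}$ with a universal constant $C_1$. By \eqref{baire}, there are $v_\eps\to v$ in $L^1$ with $\nabla v_\eps=0$ in $F_\eps\cap\omega$ and
\[
\limsup_\eps\norm{\nabla v_\eps}_{L^p}\leq1+C_0+C_0C_1nr^{2/p-1}.
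\]
As $p>1$, they converge weakly in $W^{1,1}(\omega)$. By Lemma~\ref{lem:grid}\,a), we may assume that $|v_\eps-v|\leq1/4$ for small $\eps$.

Put $r_t=r+tr/n$. For $k=1,\dots,n$, the function $\min\{1,(3v_\eps-1)^+\}$ equals $1$ near $\partial B(z,r_{k-1/2})$ and $0$ near $\partial B(z,r_k)$. Let $\eta_k\in W^{1,p}(\omega)$ coincide with it between these circles, with $1$ inside the smaller one, and with $0$ outside the larger one. Then $\eta=\frac1n\sum_k\eta_k$ competes for $\ucap_p(B,F_\eps)$. The rings are disjoint, so $|\nabla\eta|\leq\frac3n|\nabla v_\eps|$. Consequently,
\[
\limsup_\eps\ucap_p(B,F_\eps)\leq3C_0C_1+\frac{3(1+C_0)}n\,r^{1-2/p}.
\]
Letting $n\to\infty$ gives a bound independent of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Part a) is Proposition~\ref{prop:nec}. Part b) follows from Lemma~\ref{lem:identity} and Propositions~\ref{prop:suff} and~\ref{prop:converse}. For $q>1$, a $q$-admissible sequence is $1$-admissible and has equi-integrable gradients, so the same results give the statement for $p=1$.

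The first identity in \eqref{repr} follows by setting $d=u-x_3\partial_3u$. The second follows from Lemma~\ref{lem:lifting} and the relations $\Sigma=Re_3$ and $d(x')=R(x')(x',0)+b(x')$.
\end{proof}

\section{Examples of fiber arrangements}\label{sec:examples}

\begin{example}[Separated fibers]\label{ex:separated}
Let $F_\eps$ be a union of open sets with diameters at most $D\eps$ and mutual distances at least $\delta\eps$, for fixed $D,\delta>0$. Lemma~\ref{lem:collapse} gives an $\infty$-admissible sequence. Hence $\Afib\subset\Acal_0$ for all $p$, and \cS{p} holds for $p>1$. If the volume fraction is positive, then \eqref{char} holds for all $1\leq p\leq\infty$ by Remark~\ref{rem:volume}. This includes the geometry of \cite{EKR}.
\end{example}

\begin{example}[Thin fibers]
Let $1<p<\infty$ and $F_\eps=\bigcup_{k\in\Z^2}B(\eps k,r_\eps)$ with $0<r_\eps\leq\eps/4$. Then \eqref{char} holds if and only if $\gamma_\eps\to\infty$, where
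\[
\gamma_\eps=\eps^{-2}r_\eps^{2-p}\ \text{ if }p<2,\qquad\gamma_\eps=\frac{\eps^{-2}}{\log(\eps/r_\eps)}\ \text{ if }p=2,\qquad\gamma_\eps=\eps^{-p}\ \text{ if }p>2.
\]
Indeed, \cS{p} holds by Example~\ref{ex:separated}, and $\eps^2\gamma_\eps$ is comparable to the usual $p$-capacity of the ring with radii $r_\eps$ and $\eps/2$. On each lattice cell $Q$ centered at a fiber, a function that vanishes on the fiber satisfies $\gamma_\eps\int_Q|v|^p\leq C\int_Q|\nabla v|^p$, see \cite{Maz11}. In the other direction, the radial potentials of the rings, extended by $0$ inside and by $1$ outside, have $p$-energy at most $C\gamma_\eps$ and equal $1$ on a fixed fraction of each cell. Lemma~\ref{lem:vanishing} gives the claim. In particular, for $p>2$ the fibers may be arbitrarily thin.
\end{example}

\begin{example}[Fibers in contact]
Let $F_\eps$ be any union of disjoint open disks of radius $\eps$, with positive volume fraction. Then \eqref{char} holds for $1\leq p<3/2$.

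To see this, rescale to unit disks $B(z_i,1)$ and consider
\[
\zeta(y)=\min\big\{1,\ 2y_2^+/|y|^2,\ (2-|y-e_2|)^+\big\}.
\]
This function equals $1$ in $B(e_2,1)$ and vanishes in the lower half-plane. Near the origin, $|\nabla\zeta|\leq2|y|^{-2}$, and $\nabla\zeta$ vanishes outside the cusps $\{0<2y_2<|y|^2\}$. These meet the circle of radius $t$ in arcs of length $O(t^2)$. Hence $\zeta\in W^{1,p}(\R^2)$ for $p<3/2$.

For each $j\neq i$ with $|z_j-z_i|<3$, take a congruent copy of $\zeta$ that equals $1$ in $B(z_i,1)$ and $0$ in $B(z_j,1)$. Let $\zeta_i$ be the minimum of these boundedly many functions and $(2-|\cdot-z_i|)^+$. Formula \eqref{collapse} now defines a map $f$ that is constant on every disk. Both $|f-\id|$ and the $L^p$-norms of $\nabla f$ on unit squares are bounded by constants that depend only on $p$. Scaling back gives a $p$-admissible sequence for every $p<3/2$, and Proposition~\ref{prop:suff} applies.

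For $p\geq3/2$ the statement is false. At distance $t$ from the contact point of two disks, the gap has width $O(t^2)$, and $\int_0^1t^{2-2p}\dd t=\infty$. By H\"older's inequality across the gap, a $W^{1,p}$-function that is constant on each of the two disks takes the same value on both. For the square packing of touching disks, this gives $\ucap_p(B,F_\eps)=\infty$ whenever $2B\Subset\omega$ and $\eps$ is small.
\end{example}

\section{Randomly distributed fibers}\label{sec:random}

We use the ergodic theorem in the following form \cite[Chapter~7]{JKO94}. If a stationary ergodic random field $f$ on $\R^2$ has a finite moment of order $q\in[1,\infty)$, then, almost surely, $f(\cdot/\eps)$ converges weakly in $L^q_{\rm loc}$ to its mean as the real parameter $\eps$ tends to zero. The same holds for fields that are stationary and ergodic under a lattice, with the mean also taken over a cell. We apply this only to countably many fields, so the exceptional sets depend neither on $\Omega$ nor on the null sequence.

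\subsection{Stationary ergodic arrangements}
Let $(\tau_y)_{y\in\R^2}$ be a measurable, measure-preserving, ergodic action on a probability space $(X,\Pbb)$. Let $X_0\subset X$ have positive probability, suppose that $F(\xi)=\{y:\tau_y\xi\in X_0\}$ is almost surely open, and put $F_\eps=\eps F$.

For $1<p<\infty$, consider two closed subspaces of $L^p(X;\R^2)$. The space $Z$ consists of the fields $g$ whose realizations $y\mapsto g(\tau_y\xi)$ are almost surely curl-free, and $Z_0$ of those that vanish on $X_0$. Define the linear space
\[
V_p=\{\Ebb g:g\in Z\cap Z_0\}\subset\R^2.
\]
The condition $V_p=\R^2$ says that the plane with perfectly conducting inclusions $F$ has finite effective $p$-conductivity. The duality used below is a standard device in that context, cf.~\cite[Chapter~8]{JKO94}.

\begin{proposition}\label{prop:ergodic}
Let $1<p<\infty$. Almost surely, $\Acal_0^+\subset\Afib$. If $V_p=\R^2$, then \eqref{char} holds almost surely. If $0\neq e\perp V_p$, then almost surely $\partial_e\Sigma=0$ for every $x_3\Sigma+d\in\Acal_0^+$, and \eqref{char} fails.
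\end{proposition}
\begin{proof}
The first claim follows from Remark~\ref{rem:volume}. Write $g^\eps(y)=g(\tau_{y/\eps}\xi)$. If $V_p=\R^2$, choose $g_1,g_2\in Z\cap Z_0$ with $\Ebb g_i=e_i$. Let $\ffi_\eps$ have the gradient with rows $g_1^\eps,g_2^\eps$ and the same mean over $\omega$ as $\id$. By the ergodic theorem, $\ffi_\eps\weakly\id$ in $W^{1,p}$, and $|\nabla\ffi_\eps|^p$ converges weakly in $L^1$ to a constant. Remark~\ref{rem:admissible} and Proposition~\ref{prop:suff} give \eqref{char}.

If $e\perp V_p$, then the constant field $e$ annihilates $Z\cap Z_0$. By reflexivity, it lies in the closure of $Z^\perp+Z_0^\perp$ in $L^{p'}(X;\R^2)$. For $n\in\N$, write $e=\sigma+\kappa+\varrho$ with $\sigma\in Z^\perp$, $\kappa\in Z_0^\perp$ and $\norm\varrho_{L^{p'}}\leq1/n$. Here $\kappa$ vanishes outside $X_0$. The space $Z$ contains the constants and all fields $\int\nabla\psi(y)f(\tau_{-y}\xi)\dd y$ with $f\in L^\infty(X)$ and $\psi\in C_c^\infty(\R^2)$. Hence $\sigma$ has mean zero and divergence-free realizations.

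Let $u_\eps\in\Acal_\eps$ converge weakly to $u$ along a subsequence, and let $v_\eps\weakly v$ be a component of $\Sigma[u_\eps]$. By \eqref{on_fibers}, $\kappa^\eps\cdot\nabla v_\eps=0$. For $\psi\in C_c^\infty(\omega)$, therefore,
\[
\int_\omega\psi\,e\cdot\nabla v_\eps\dd x'=-\int_\omega v_\eps\,\sigma^\eps\cdot\nabla\psi\dd x'+\int_\omega\psi\,\varrho^\eps\cdot\nabla v_\eps\dd x'.
\]
The first term on the right tends to zero, since $v_\eps\to v$ in $L^p$ and $\sigma^\eps\weakly0$ in $L^{p'}$. The second is asymptotically bounded by $C/n$. Thus $\partial_ev=0$.
\end{proof}

From now on we consider the model \eqref{boolean}. Almost surely, every bounded set meets finitely many disks, and no two disks are tangent. Let $\mathrm{Cross}(a,b)$ be the event that the union of the closed disks contains a path in $[0,a]\times[0,b]$ from the left to the right side. Ahlberg, Tassion \& Teixeira \cite[Theorem~1.1]{ATT18} proved that, for every $\kappa>0$,
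\begin{align}
\lim_{t\to\infty}\Pbb(\mathrm{Cross}(t,\kappa t))&=0\qquad\text{if }\lambda<\lambda_c,\label{att_sub}\\
\liminf_{t\to\infty}\Pbb(\mathrm{Cross}(\kappa t,t))&>0\qquad\text{if }\lambda\geq\lambda_c.\label{att_crit}
\end{align}
By the ergodic theorem, the volume fraction is positive. Hence $\Acal_0^+\subset\Afib$ almost surely for all $p$.

\subsection{Flexibility below the percolation threshold}
We collapse the components of $F$ scale by scale. Each scale at which something is collapsed near a point multiplies the gradient there by a fixed factor. The main task is to show that the number of these scales has all exponential moments. The recursion \eqref{recursion} is modeled on Gou\'er\'e's \cite{Gou08}, and the decomposition into islands goes back to G\'acs, see \cite{DRS12}.

\begin{proof}[Proof of Theorem~\ref{theo:poisson}\,a)]
Let $0<\delta\leq\ell$, to be chosen in Step~2, and put $L_k=100^k\ell$. A pair $(z,\rho)$, or the corresponding disk, has \emph{level} $0$ if $\rho\leq\ell$, and level $k\geq1$ if $L_{k-1}<\rho\leq L_k$. Let $F^0$ be the union of the disks of $\Pi$ of level $0$, and let $F^\delta=F^0+B(0,\delta)$.

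\medskip
\textit{Step 1: Bad sites and islands.} Call a site $z\in\ell\Z^2$ \emph{bad} if a path in $F^\delta$ joins $B(z,\ell)$ to $\partial B(z,3\ell)$. This event depends only on the disks of level $0$ centered in $B(z,5\ell)$. Let $q$ be its probability. If $z$ is bad for every $\delta>0$, then the closed disks cross one of four $\ell\times4\ell$ rectangles around $z$ in the short direction. By \eqref{att_sub},
\begin{equation}\label{q_small}
\lim_{\ell\to\infty}\lim_{\delta\to0}q=0.
\end{equation}
Every component of $F^\delta$ with diameter greater than $6\ell$ is covered by disks $B(z,\ell)$ around bad sites.

Let $P_0$ be the set of bad sites. Given the locally finite set $P_k$, join two of its points if their distance is at most $18L_k$. The components of this graph with Euclidean diameter at most $24L_k$ are called \emph{$k$-islands}. Let $P_{k+1}$ consist of the points of $P_k$ that lie in no $k$-island, together with the centers of the disks of level $k+1$.

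If $z\in P_k$ lies in no $k$-island, its component leaves $\overline B(z,12L_k)$. Hence there is $z'\in P_k$, also in no $k$-island, with
\begin{equation}\label{partner}
12L_k<|z-z'|\leq30L_k.
\end{equation}
For $y\in\R^2$, let $A_k(y)$ be the event that a $k$-island meets $\overline B(y,17L_k)$, and let $N(y)=\sum_{k\geq0}\mathbf 1_{A_k(y)}$.

\medskip
\textit{Step 2: Counting trees.} We define deterministic objects that certify membership in $P_k$. A \emph{$0$-tree} is a site $z\in\ell\Z^2$, which is its root and its only leaf. A \emph{$(k+1)$-tree} is one of the following:
\begin{itemize}
\item a pair $(z,\rho)$ of level $k+1$, which is its only leaf and is located at the root $z$;
\item an ordered pair of $k$-trees whose roots $z,z'$ satisfy \eqref{partner}; its root is $z$, and its leaves are those of the two subtrees.
\end{itemize}
By induction, the leaves of a $k$-tree are located within distance $L_k$ of its root, and any two of them are more than $10\ell$ apart. A tree \emph{occurs} if all its site leaves are bad and all its other leaves belong to $\Pi$.

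Define measures $\mu_k$ on the $k$-trees as follows. Let $\mu_0$ be $q$ times the counting measure. Let $\mu_{k+1}$ be $\lambda\dd z\,\nu(\mathrm d\rho)$ on trees of the first kind, and the restriction of $\mu_k\otimes\mu_k$ on trees of the second kind. Put
\[
m_k=\sup_{y\in\R^2}\mu_k(\text{the root lies in }B(y,L_k)).
\]
Then $m_0\leq4q$. Covering disks of radius $100L_k$ by disks of radius $L_k$, we obtain a universal constant $C_*$ such that
\begin{equation}\label{recursion}
m_{k+1}\leq C_*m_k^2+a_{k+1},\qquad\text{where }a_k=\lambda\pi L_k^2\,\nu((L_{k-1},L_k]).
\end{equation}
We have $\sum_{k\geq1}a_k\leq10^4\lambda\pi\int_{(\ell,\infty)}\rho^2\,\nu(\mathrm d\rho)$. By \eqref{boolean} and \eqref{q_small}, we can fix first $\ell$ and then $\delta$ so that $m_0+\sum_ka_k\leq1/(2C_*)$. Induction gives $m_k\leq m_0+a_1+\dots+a_k$ and $m_{k+1}\leq m_k/2+a_{k+1}$. Therefore
\begin{equation}\label{summable}
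\sum_{k\geq0}m_k<\infty.
\end{equation}

\medskip
\textit{Step 3: Exponential moments.} Every $z\in P_k$ is the root of an occurring $k$-tree $t_k(z)$, chosen recursively. We let $t_0(z)=z$. If $z\in P_{k+1}$ is the center of a disk of level $k+1$, then $t_{k+1}(z)$ is this disk. Otherwise, $t_{k+1}(z)=(t_k(z),t_k(z'))$ with $z'$ as in Step~1.

Call two trees \emph{compatible} if they have no disk leaf in common and each site leaf of one is more than $10\ell$ away from each site leaf of the other. If $z$ lies in a $k$-island and $w\in P_n$ with $n>k$, then $t_k(z)$ and $t_n(w)$ are compatible. Indeed, $t_n(w)$ is assembled from disks of level greater than $k$ and from trees $t_k(w')$ whose roots $w'\in P_k$ lie in no $k$-island. The former are not leaves of any $k$-tree. The latter satisfy $|w'-z|>18L_k$, so their leaves are more than $16L_k$ away from those of $t_k(z)$.

Let $J\subset\N\cup\{0\}$ be finite. On the event $\bigcap_{k\in J}A_k(y)$, there is thus a family of pairwise compatible occurring $k$-trees, $k\in J$, with roots in $\overline B(y,17L_k)$. We bound the expected number of such families. The events that their site leaves are bad are independent of one another and of the disks of positive level. Their disk leaves are distinct points of $\Pi$, and the factorial moment measures of a Poisson process are the powers of its intensity \cite[Chapter~4]{LaP18}. The expected number is therefore at most $\prod_{k\in J}\mu_k(\text{the root lies in }\overline B(y,17L_k))$, which gives
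\[
\Pbb\Big(\bigcap_{k\in J}A_k(y)\Big)\leq\prod_{k\in J}Cm_k.
\]
For every $s\geq1$, it follows from \eqref{summable} that, uniformly in $y$,
\begin{equation}\label{exp_moment}
\Ebb\,s^{N(y)}=\sum_J(s-1)^{\#J}\,\Pbb\Big(\bigcap_{k\in J}A_k(y)\Big)\leq\exp\Big(Cs\sum_km_k\Big)<\infty.
\end{equation}
Similarly, $\Pbb(P_k\cap B(0,L_k)\neq\emptyset)\leq m_k$. By the Borel--Cantelli lemma, almost surely no point belongs to $P_k$ for all large $k$. Thus every point of $P_j$ lies in a $k$-island for some $k\geq j$.

\medskip
\textit{Step 4: Composition of collapsing maps.} Apply Lemma~\ref{lem:collapse} to the open sets $G\cap F^0$, where $G$ runs through the components of $F^\delta$ with diameter at most $6\ell$. Their mutual distances are at least $2\delta$. We obtain a map $\Phi_0$ with Lipschitz constant at most $2+6\ell/\delta$ and $|\Phi_0-\id|\leq7\ell$.

Next, apply the lemma to the sets $I+B(0,8L_k)$, where $I$ runs through the $k$-islands. They have diameters at most $40L_k$ and mutual distances at least $2L_k$. The resulting map $f_k$ is $42$-Lipschitz, moves points by at most $41L_k$, and fixes all points at distance at least $9L_k$ from the $k$-islands.

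Set $\Phi_{k+1}=f_k\circ\Phi_k$. By induction, $|\Phi_k-\id|\leq7L_k$. Hence
\[
\Phi_{k+1}=\Phi_k\ \text{ in }B(y,L_k)\qquad\text{unless $A_k(y)$ occurs.}
\]
Since $N(0)<\infty$ almost surely, the sequence $(\Phi_k)_k$ stabilizes on every bounded set. Its limit $\Phi$ is locally Lipschitz and satisfies, with a deterministic constant $C$,
\begin{equation}\label{Phi_bounds}
|\nabla\Phi(y)|\leq C\,42^{N(y)},\qquad|\Phi(y)-y|\leq M(y):=7\ell+41\sum_kL_k\mathbf 1_{A_k(y)}.
\end{equation}
Moreover, $\Phi$ is locally constant on $F$. Indeed, a point of $F$ lies either in one of the open sets collapsed by $\Phi_0$, or in $B(z,L_j)$ for some $j$ and $z\in P_j$. In the second case, $z$ belongs to a $k$-island with $k\geq j$. Then $\Phi_k(B(z,L_k))\subset B(z,8L_k)$, so $\Phi_{k+1}$ and all subsequent maps are constant on $B(z,L_k)$.

\medskip
\textit{Step 5: Conclusion.} The fields $N$ and $M$ are stationary and ergodic under $\ell\Z^2$, and $M(y)$ is almost surely finite for each $y$. By \eqref{exp_moment}, the ergodic theorem applies to $42^{pN}$ for all integers $p\geq2$. It also applies to $\mathbf 1_{\{M>n\}}$, whose mean tends to zero as $n\to\infty$. In view of \eqref{Phi_bounds}, the maps $\ffi_\eps=\eps\Phi(\cdot/\eps)$ almost surely satisfy $i)$ and $ii)$ for all these $p$, and they converge to $\id$ in measure on $\omega$. Remark~\ref{rem:admissible} and Proposition~\ref{prop:suff} yield $\Afib\subset\Acal_0$ for all $1\leq p<\infty$.
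\end{proof}

\subsection{Rigidity at and above the percolation threshold}
Call an open square of side $s$ \emph{$\vartheta$-braced} if it contains a connected union of finitely many disks of $\Pi$ whose width is at least $\vartheta s$.

\begin{lemma}\label{lem:braced}
Let $\lambda\geq\lambda_c$ and $\gamma>0$. There are $\vartheta,s_0>0$ such that, for all $s\geq s_0$, the square $(0,s)^2$ is $\vartheta$-braced with probability at least $1-\gamma$.
\end{lemma}
\begin{proof}
By \eqref{att_crit} and the Harris inequality for increasing events \cite[Chapter~20]{LaP18}, there is $c>0$ such that, for large $t$, the rectangles $[-3t,3t]\times[-t,t]$ and $[-t,t]\times[-3t,3t]$ are both crossed lengthwise with probability at least $2c$. The expected number of disks of radius greater than $t$ that meet $[-3t,3t]^2$ is at most $64\lambda\int_{(t,\infty)}\rho^2\,\nu(\mathrm d\rho)$, which tends to zero. For large $t$, both crossings are therefore realized by disks of radius at most $t$ with probability at least $c$. This event depends only on disks centered in $[-4t,4t]^2$.

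The two crossings intersect, and there are no tangencies. Thus the open disks involved form a connected subset of $(-5t,5t)^2$. Its closure contains pairs of points with differences $(6t,a)$ and $(b,6t)$, where $|a|,|b|\leq2t$, so its width is at least $2t$.

Choose $n$ with $(1-c)^{n^2}\leq\gamma$ and divide $(0,s)^2$ into $n^2$ squares of side $10t=s/n$. Independence gives the claim with $\vartheta=1/(5n)$.
\end{proof}

A single brace determines a map on the whole square, provided that the map is nearly affine there. To measure this, let $h(A)=\sqrt{1+|A|^2}$ and
\[
\Delta_m(w,Q)=4^{-m}\sum_{Q'}h((\nabla w)_{Q'})-h((\nabla w)_Q),
\]
where $Q'$ runs through the $4^m$ dyadic subsquares of $Q$ of generation $m$. By Jensen's inequality, $\Delta_m$ is non-negative and non-decreasing in $m$.

\begin{lemma}\label{lem:affine}
Let $\Psi:[0,\infty)\to[0,\infty)$ be convex, increasing and superlinear, and let $M,\vartheta,\gamma>0$. There is $m\in\N$ with the following property. Let $Q$ be a square of side $s$, and let $w\in W^{1,1}(Q;\R^6)$ satisfy
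\[
\fint_Q\Psi(|\nabla w|)\leq M,\qquad\Delta_m(w,Q)\leq\frac1m.
\]
If $w$ coincides with an affine map $a$ with $|\nabla a|\leq2$ on a domain $G\subset Q$ of width at least $\vartheta s$, then $\fint_Q|w-a|\leq\gamma^2s$.
\end{lemma}
\begin{proof}
Otherwise, there are counterexamples $w_m$, $G_m$ and $a_m(y)=A_my+b_m$ for all $m$. We may assume that $Q=(0,1)^2$ and $(w_m)_Q=0$. Along a subsequence, $w_m\weakly w$ in $W^{1,1}$ and $A_m\to A$. For $m\geq j$ we have $\Delta_j(w_m,Q)\leq1/m$, so $\Delta_j(w,Q)=0$ for all $j$. Since $h$ is strictly convex, $w$ is affine.

Lemma~\ref{lem:grid}\,b), applied to the components of $w_m(y)-A_my$, gives $\sup_{y\in G_m}|w(y)-Ay-b_m|\to0$. The sets $G_m$ have width at least $\vartheta$. Hence the affine map $w(y)-Ay$ is constant and equals $\lim_mb_m$. It follows that $w_m-a_m\to0$ in $L^1(Q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:poisson}\,b)]
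Rigid body motions belong to every $\Acal_\eps$, and for the other inclusion it suffices to treat $p=1$. For each $\gamma\in\{\frac13,\frac14,\dots\}$, fix $\vartheta$ and $s_0$ from Lemma~\ref{lem:braced}. For each $j\geq0$, consider the indicator function of the squares of the grid $2^js_0\Z^2$ that are not $\vartheta$-braced. We fix a realization for which the ergodic theorem holds for these countably many fields and for $\mathbf 1_F$.

Let $u_\eps\in\Acal_\eps$ with $u_\eps\weakly u$ in $W^{1,1}$. We know that $u=x_3\Sigma+d$, and $w_\eps=(\Sigma[u_\eps],d[u_\eps])$ converges weakly to $(\Sigma,d)$ in $W^{1,1}(\omega;\R^6)$. By the theorem of de la Vall\'ee Poussin, there are $\Psi$ as in Lemma~\ref{lem:affine} and $M_0$ such that $\int_\omega\big(\Psi(|\nabla w_\eps|)+h(\nabla w_\eps)\big)\leq M_0$. As $\omega$ is connected, it is enough to show that $u$ is a rigid body motion on $U\times(0,L)$ for every disk $U\Subset\omega$.

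\medskip
\textit{Step 1: Choice of a scale.} Fix $\gamma$, take $m$ from Lemma~\ref{lem:affine} with $M=M_0/\gamma$, and let $n\geq mM_0/\gamma$ be an integer. Put $s_i=2^{mi}s_0$ for $i=0,\dots,n$. Let $\Qcal_n$ be the family of squares of the grid $\eps s_n\Z^2$ that meet $U$. For small $\eps$, they lie in $\omega$. Subdivide them into the family $\Qcal_i$ of squares of side $\eps s_i$.

The numbers $H_i=\sum_{Q\in\Qcal_i}|Q|\,h((\nabla w_\eps)_Q)$ satisfy $M_0\geq H_0\geq\dots\geq H_n\geq0$. Hence there is $i=i(\eps)\in\{1,\dots,n\}$ with
\[
\sum_{Q\in\Qcal_i}|Q|\,\Delta_m(w_\eps,Q)=H_{i-1}-H_i\leq\frac\gamma m.
\]
Discard the squares $Q\in\Qcal_i$ for which $\Delta_m(w_\eps,Q)>1/m$, or $\fint_Q\Psi(|\nabla w_\eps|)>M$, or $\eps^{-1}Q$ is not $\vartheta$-braced. The first two classes have area at most $\gamma$ each. The third has area at most $\gamma|U|+o(1)$ by the ergodic theorem, because $i$ takes only finitely many values.

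Write $s=\eps s_i$. For each remaining square, \eqref{on_fibers} and Lemma~\ref{lem:affine} provide $R_Q\in\SO(3)$ and $b_Q\in\R^3$ with
\begin{equation}\label{close}
\fint_Q\big|w_\eps(x')-\big(R_Qe_3,\ R_Q(x',0)+b_Q\big)\big|\dd x'\leq\gamma^2s.
\end{equation}

\medskip
\textit{Step 2: Mollification.} Let $(\hat\Sigma_\eps,\hat d_\eps)$ be the convolution of $w_\eps$ with a standard radial mollifier of radius $\gamma s$, and put $\hat u_\eps=x_3\hat\Sigma_\eps+\hat d_\eps$. Mollification preserves affine maps. If $Q^-$ is the square concentric to $Q$ with side $(1-2\gamma)s$, then \eqref{close} gives, for small $\eps$,
\[
\int_{Q^-\times(0,L)}|\nabla\hat u_\eps-R_Q|\dd x\leq C\Big(1+\frac1{\gamma s}\Big)\gamma^2s|Q|\leq C\gamma|Q|.
\]
The sets $Q\setminus Q^-$ and the discarded squares have total area at most $C\gamma+o(1)$. Consequently,
\[
\limsup_\eps\int_{U\times(0,L)}\min\{1,\dist(\nabla\hat u_\eps,\SO(3))\}\dd x\leq C\gamma,
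\]
with $C$ depending only on $\Omega$.

Now let $\gamma\to0$ slowly, so that the mollification radius still tends to zero. Then $\hat u_\eps\to u$ and $\hat\Sigma_\eps\to\Sigma$ in $L^1(U\times(0,L))$. Together with Jensen's inequality for $\Psi$, this shows that $(\nabla\hat u_\eps)_\eps$ is equi-integrable. Hence $\dist(\nabla\hat u_\eps,\SO(3))\to0$ in $L^1(U\times(0,L))$.

\medskip
\textit{Step 3: Conclusion.} We use Zhang's truncation lemma \cite{Zha92}, see also \cite{Mul99}: if a sequence converges in $L^1$ and the distance of its gradients to a bounded set tends to zero in $L^1$, then it can be modified on sets of vanishing measure so that its gradients are uniformly bounded. The modified maps converge to $u$ weakly$^*$ in $W^{1,\infty}$, and their gradients approach $\SO(3)$ in measure. Weak continuity of the determinant gives $\det\nabla u=1$, and convexity gives $|\nabla u|^2\leq3$. By the inequality of arithmetic and geometric means, all singular values of $\nabla u$ equal $1$. Thus $\nabla u\in\SO(3)$ in $U\times(0,L)$, and $u$ is a rigid body motion there.
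\end{proof}

\begin{remark}[Optimal range of exponents]\label{rem:infty}
For a suitable $\nu$ satisfying \eqref{boolean}, Theorem~\ref{theo:poisson}\,a) fails for $p=\infty$ at every $\lambda>0$.

Let $T(y,y')$ be the infimum, over polygonal paths from $y$ to $y'$, of the length spent outside $F$. This is the passage time studied in \cite{GoT17}. The function $t(s)=\Ebb\,T(0,se_1)\leq s$ is subadditive, so $c=\lim_{s\to\infty}t(s)/s=\inf_st(s)/s$. If $B=B(z,r)$ and $2B\Subset\omega$, integrating a competitor along a path until it first meets $\partial(2B)$ gives
\[
\ucap_\infty(B,\eps F)\geq\frac r{\eps\,T(z/\eps,(z+2re_1)/\eps)}.
\]
If $c=0$, the denominator tends to zero in expectation. By Fatou's lemma, \cS{\infty} then fails almost surely along any given null sequence, and $\Afib\not\subset\Acal_0$.

To obtain $c=0$, let $\nu$ be proportional to $\sum_{k\geq3}k^{-3/2}\rho_k^{-2}\delta_{\rho_k}$, with increasing radii $\rho_k\geq1$ to be chosen. Its second moment is finite. The disks of radius $\rho_k$ have intensity $\lambda'k^{-3/2}\rho_k^{-2}$, with $\lambda'$ proportional to $\lambda$. Define $t_k$ and $c_k\geq c$ as above, using only the radii $\rho_3,\dots,\rho_k$.

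With probability $\beta=1-e^{-\lambda'/6}$, the box $\rho_k([k/3,2k/3]\times[0,\sqrt k/2])$ contains the center of a disk of radius $\rho_k$. The broken line from $0$ to $k\rho_ke_1$ through this center has length at most $(k+1)\rho_k$. Its two segments outside that disk thus have total length at most $(k-1)\rho_k$. The smaller disks are independent of this center, and their law is invariant under rigid motions. Moreover, $t_{k-1}(s)\leq c_{k-1}s+o(\rho_k)$ uniformly in $s\leq k\rho_k$ as $\rho_k\to\infty$. Hence
\[
c_k\leq\frac{t_k(k\rho_k)}{k\rho_k}\leq c_{k-1}\Big(1-\frac\beta k\Big)+2^{-k}\qquad\text{for }\lambda'=1,\tfrac12,\dots,\tfrac1k,
\]
provided that $\rho_k$ is large enough. As $(c_k)_k$ is non-increasing and $\sum1/k=\infty$, it follows that $c_k\to0$ for every $\lambda'=1/n$. By monotonicity, $c=0$ for all $\lambda>0$.
\end{remark}

\end{document}
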